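\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{enumitem}
\usepackage[left=2.7cm,right=2.7cm,top=2.8cm,bottom=2.8cm]{geometry}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\iu}{{\rm i}}
\newcommand{\M}{{\mathscr M}}
\newcommand{\Ss}{{\mathscr S}}

\title[Fractional magnetic ground states by averaging]{Fractional magnetic ground states by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of d'Avenia and Squassina on the existence of
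subcritical ground states for the fractional magnetic Laplacian. It rests on one
inequality, obtained by averaging a cut-off over its translates, which places almost
all the mass of an almost minimizer in a single ball. Neither concentration
compactness nor the Brezis--Lieb lemma is needed.
\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{9cm}
\small
\tableofcontents
\end{minipage}
\end{center}
\medskip

\section{Introduction and results}

Let $s\in(0,1)$ and let $A:\R^3\to\R^3$ be a magnetic potential. The fractional magnetic Laplacian
\[
(-\Delta)^s_Au(x)=c_s\lim_{\varepsilon\searrow0}\int_{|x-y|>\varepsilon}
\frac{u(x)-e^{\iu(x-y)\cdot A\left(\frac{x+y}{2}\right)}u(y)}{|x-y|^{3+2s}}\,dy,
\]
where $c_s>0$ is the normalizing constant of $(-\Delta)^s$, was introduced by d'Avenia and
Squassina \cite{dAS}. For $s=1/2$ it goes back to the relativistic Hamiltonian of Ichinose and
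Tamura \cite{IT}. Later work on nonlinear problems for this operator and its quasilinear version
includes \cite{AdA,BB}.

Fix $2<p<6/(3-2s)$. The ground states of
\begin{equation}\label{prob}
(-\Delta)^s_Au+u=|u|^{p-2}u\quad\text{in $\R^3$}
\end{equation}
are suitable multiples of the solutions of the minimization problem
\[
\M_A=\inf_{u\in\Ss}\|u\|_{s,A}^2,\qquad
\Ss=\big\{u\in H^s_A(\R^3,\C):\|u\|_{L^p}=1\big\}.
\]
Here
\[
\|u\|_{s,A}^2=\int_{\R^3}|u|^2dx+\frac{c_s}{2}\int_{\R^6}
\frac{|e^{-\iu(x-y)\cdot A\left(\frac{x+y}{2}\right)}u(x)-u(y)|^2}{|x-y|^{3+2s}}\,dxdy,
\]
and $H^s_A(\R^3,\C)$ is the closure of $C_c^\infty(\R^3,\C)$ in this norm. We write $\M_{A,r}$ for the
infimum over the radial elements of $\Ss$. By a \emph{potential} we mean any locally bounded Borel
map $\R^3\to\R^3$. This includes the maps with locally bounded gradient considered in \cite{dAS}.

The behaviour of $A$ at infinity enters through the following condition from \cite{dAS}.

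\begin{definition}
A potential $A$ satisfies assumption $\mathscr A$ if every unbounded sequence $\Xi\subset\R^3$ has a
subsequence $\{\xi_n\}$, with $|\xi_n|\to\infty$, for which there are $H_n\in\R^3$ and
$A_\Xi:\R^3\to\R^3$ such that $A_n:=A(\cdot+\xi_n)+H_n$ satisfies
\begin{equation}\label{limA}
A_n\to A_\Xi\ \text{ pointwise},\qquad
\sup_n\|A_n\|_{L^\infty(K)}<\infty\ \text{ for every compact $K\subset\R^3$}.
\end{equation}
The set of unbounded sequences for which \eqref{limA} holds is denoted by $\mathscr X$.
\end{definition}

Each $A_\Xi$ is again a potential. If $\Xi$ admits several limits, any one of them may be taken as
$A_\Xi$. Our purpose is a simple proof of the main result of \cite{dAS}, Theorem 1.2 there.

\begin{theorem}[d'Avenia--Squassina]\label{main}
Let $s\in(0,1)$, $2<p<6/(3-2s)$, and let $A$ be a potential.
\begin{enumerate}[label=(\roman*),ref=\roman*]
\item\label{rad} The infimum $\M_{A,r}$ is attained.
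\item\label{lin} If $A$ is linear, the infimum $\M_A$ is attained.
\item\label{var} If $A$ satisfies $\mathscr A$ and $\M_A<\inf_{\Xi\in\mathscr X}\M_{A_\Xi}$, the infimum
$\M_A$ is attained.
\end{enumerate}
\end{theorem}

The proof in \cite{dAS}, like that of Esteban and Lions \cite{EL} in the local case, follows the
concentration-compactness alternative \cite{L1}, and its longest step is the exclusion of dichotomy.
The usual shorter route in problems of this kind (see \cite{Frank}) has three steps. One finds a
nonzero weak limit after translations, splits the norms by the Brezis--Lieb lemma \cite{BL}, and uses
the strict concavity of $t\mapsto t^{2/p}$. In case (\ref{var}) one would also have to pass to the limit
along the varying spaces $H^s_{A_n}$, and to show that the limit function lies in $H^s_{A_\Xi}$, which
calls for a density theorem (compare \cite[Section 2]{BB}).

We replace these steps by the inequality
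\begin{equation}\label{intro}
\M_A\|u\|_{L^p}^p\le\big(1+\kappa R^{-2s}\big)\,\|u\|_{s,A}^2\,
\sup_{z\in\R^3}\|u\|_{L^p(B_R(z))}^{p-2},\qquad R>0,
\end{equation}
where $\kappa$ depends only on $s$. With an unspecified constant, this is the familiar estimate which
prevents vanishing. What matters here is that its proof keeps the \emph{optimal} constant $\M_A$. If
$u\in\Ss$ is almost minimizing and $R$ is large, the supremum must then be almost $1$, so there is no
dichotomy to discuss. The same proof gives a smooth almost minimizer supported in the ball that
carries the mass. This function is admissible for every potential, which settles (\ref{var}) without
taking any limit of functions at infinity. Beyond basic integration and Hilbert space theory, we use
only the Sobolev and Rellich theorems for the non-magnetic space $H^s$.

The idea of averaging over the translates of a cut-off and selecting a good one is due to Lieb
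\cite{Lieb}, who applied it to Dirichlet eigenvalues. It was carried over to $(-\Delta)^s$ by Duong and
Nguyen \cite{DN}. The identity \eqref{ims} below is a continuous form of the nonlocal localization
formula of \cite{LY}. Among nonlinear problems, the closest arguments we know are those of Fournais
and Raymond \cite{FR}, who use translated partitions of unity to estimate magnetic Sobolev constants,
and of Dietze and Nam \cite{DNam}. The latter simplify concentration compactness for critical Sobolev
inequalities. They average a localized Sobolev inequality, with a non-optimal constant, to obtain local
convergence, and exclude dichotomy by a separate concavity argument. See also \cite{FJWX} for
continuous families of cut-offs on the sphere. We have not found in the literature the direct use of
\eqref{intro} to obtain tightness. The results of \cite{dAS} on the critical exponent are independent of
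Theorem~\ref{main} and are not discussed here.

Section~\ref{setting} collects the elementary properties of the spaces. Section~\ref{local} contains
the localization lemma, and Theorem~\ref{main} is proved in Section~\ref{exist}.

\medskip
\noindent{\bf Notations.} $B_R(z)$ is the open ball of center $z$ and radius $R$. Functions are complex
valued unless otherwise stated, and the domain $\R^3$ is omitted from the names of spaces.

\section{Functional setting}\label{setting}

For a potential $A$ we put
\[
D_Au(x,y):=e^{-\iu(x-y)\cdot A\left(\frac{x+y}{2}\right)}u(x)-u(y),\qquad
d\nu:=\frac{c_s}{2}\frac{dxdy}{|x-y|^{3+2s}},
\]
so that $\|u\|_{s,A}^2=\|u\|_{L^2}^2+\|D_Au\|_{L^2(\nu)}^2$. The functions of finite norm form a Hilbert
space. Indeed, the pairs $(u,D_Au)$ form a closed subspace of $L^2\times L^2(\nu)$, because convergence
in $L^2$ gives convergence a.e.\ along a subsequence.

To compare two potentials $A$ and $A'$, set
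\[
V_{A,A'}(x):=\frac{c_s}{2}\int_{\R^3}
\frac{\big|e^{-\iu(x-y)\cdot A\left(\frac{x+y}{2}\right)}-e^{-\iu(x-y)\cdot A'\left(\frac{x+y}{2}\right)}\big|^2}
{|x-y|^{3+2s}}\,dy.
\]
The triangle inequality gives
\begin{equation}\label{compare}
\|u\|_{s,A'}\le\|u\|_{s,A}+\Big(\int_{\R^3}V_{A,A'}|u|^2dx\Big)^{1/2}.
\end{equation}
If $|x|\le R$ and $|A|,|A'|\le L$ on $B_{R+1}(0)$, the integrand defining $V_{A,A'}(x)$ is at most
\begin{equation}\label{dom}
4(1+L^2)\,\frac{\min\{1,|x-y|^2\}}{|x-y|^{3+2s}},
\end{equation}
whose integral in $y$ is finite and independent of $x$. Thus $V_{A,A'}$ is locally bounded. Comparing
with the zero potential, we see that $\|\cdot\|_{s,A}$ is finite on $C_c^\infty$. Hence the closure
$H^s_A$ is a well defined Hilbert space.

We use two classical facts on the Gagliardo spaces $H^s$, for which we refer to
\cite[Theorems 5.4 and 6.5, Corollary 7.2]{DPV}. First, $\|f\|_{L^{6/(3-2s)}}\le C\|D_0f\|_{L^2(\nu)}$ for
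measurable $f$ with compact support. Second, for every ball $B$ the embedding
$H^s(B)\hookrightarrow L^p(B)$ is compact. The next two lemmas also appear in \cite{dAS}, and we include
their proofs.

\begin{lemma}[Embeddings]\label{emb}
The space $H^s_A$ embeds continuously in $L^p$, and compactly in $L^p(B)$ for every ball $B$. In
particular $\M_A>0$.
\end{lemma}

\begin{proof}
Since $\big||u(x)|-|u(y)|\big|\le|D_Au(x,y)|$, the Sobolev inequality for $|u|$ and interpolation with
$L^2$ give $\|u\|_{L^p}\le C\|u\|_{s,A}$ on $C_c^\infty$, hence on $H^s_A$. For $x,y\in B$ we have
\[
|u(x)-u(y)|\le|D_Au(x,y)|+|x-y|\,|u(x)|\sup_B|A|.
\]
As $|h|^{-1-2s}$ is locally integrable in $\R^3$, restriction is a bounded map from $H^s_A$ to $H^s(B)$.
The compactness follows.
\end{proof}

\begin{lemma}[Magnetic translations]\label{gauge}
Let $u\in C_c^\infty$ and $\xi,\eta\in\R^3$. If $v(x)=e^{\iu\eta\cdot x}u(x+\xi)$ and
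$A'=A(\cdot+\xi)+\eta$, then $\|v\|_{s,A'}=\|u\|_{s,A}$.
\end{lemma}

\begin{proof}
One has $|v(x)|=|u(x+\xi)|$ and $D_{A'}v(x,y)=e^{\iu\eta\cdot y}D_Au(x+\xi,y+\xi)$.
\end{proof}

\section{Localization}\label{local}

Fix a real function $\chi\in C_c^\infty(B_1(0))$ with $\int\chi^2dx=1$, and put
\[
\kappa:=\|D_0\chi\|_{L^2(\nu)}^2,\qquad \lambda_R:=1+\kappa R^{-2s}.
\]
Note that $\lambda_R$ decreases to $1$ as $R\to\infty$.

\begin{lemma}[One good ball]\label{key}
Let $R>0$ and $u\in\Ss\cap C_c^\infty$. There are $z\in\R^3$ and $w\in\Ss\cap C_c^\infty(B_R(z))$ such that
\begin{equation}\label{keyineq}
\M_A\le\|w\|_{s,A}^2\le\lambda_R\,\|u\|_{s,A}^2\,\|u\|_{L^p(B_R(z))}^{p-2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi_z(x):=R^{-3/2}\chi((x-z)/R)$, so that $\int\chi_z(x)^2dz=1$ for every $x$. The even function
$\omega(h):=\int(\chi_0(t+h)-\chi_0(t))^2dt$ satisfies
\[
2\int_{\R^3}\chi_z(x)\chi_z(y)\,dz=2-\omega(x-y),\qquad
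\frac{c_s}{2}\int_{\R^3}\frac{\omega(h)}{|h|^{3+2s}}\,dh=\|D_0\chi_0\|_{L^2(\nu)}^2=\kappa R^{-2s}.
\]
Expanding the square, we get for all $a,b\in\C$
\begin{equation}\label{ims}
\int_{\R^3}|\chi_z(x)a-\chi_z(y)b|^2dz=|a-b|^2+\omega(x-y)\,\Re(a\bar b).
\end{equation}
Take $a=e^{-\iu(x-y)\cdot A\left(\frac{x+y}{2}\right)}u(x)$ and $b=u(y)$, use
$\Re(a\bar b)\le\frac12(|u(x)|^2+|u(y)|^2)$, and integrate with respect to $\nu$. Adding
$\int\|\chi_zu\|_{L^2}^2dz=\|u\|_{L^2}^2$, we obtain
\[
\int_{\R^3}\|\chi_zu\|_{s,A}^2\,dz\le\|u\|_{s,A}^2+\kappa R^{-2s}\|u\|_{L^2}^2\le\lambda_R\|u\|_{s,A}^2.
\]
On the other hand, $m(z):=\int\chi_z^2|u|^pdx$ has integral $1$. Hence there is a point $z$ with
\[
m(z)>0\qquad\text{and}\qquad\|\chi_zu\|_{s,A}^2\le\lambda_R\|u\|_{s,A}^2\,m(z),
\]
for otherwise integration over $\{m>0\}$ would contradict the previous bound. By H\"older's inequality,
\[
m(z)=\int_{B_R(z)}|\chi_zu|^2|u|^{p-2}dx\le\|\chi_zu\|_{L^p}^2\,\|u\|_{L^p(B_R(z))}^{p-2}.
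\]
So $w:=\chi_zu/\|\chi_zu\|_{L^p}$ satisfies the second inequality in \eqref{keyineq}. The first one is the
definition of $\M_A$.
\end{proof}

\begin{corollary}[Refined Sobolev inequality]\label{refined}
Inequality \eqref{intro} holds for all $u\in H^s_A$.
\end{corollary}

\begin{proof}
For $u\in C_c^\infty\setminus\{0\}$, apply \eqref{keyineq} to $u/\|u\|_{L^p}$. Both sides of \eqref{intro} are
continuous on $H^s_A$ by Lemma~\ref{emb}.
\end{proof}

\section{Existence of minimizers}\label{exist}

\subsection{Symmetric case}
We count disjoint rotated balls, as in the classical proof of radial compactness (see \cite{Lsym} and
\cite[Theorem 1.24]{W}).

\begin{proof}[Proof of Theorem~\ref{main}\,(\ref{rad})]
Let $\{u_n\}$ be a minimizing sequence for $\M_{A,r}$. The radial functions form a closed subspace of
$H^s_A$, so along a subsequence $u_n\rightharpoonup u$ with $u$ radial. By Lemma~\ref{emb}, the radial
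functions $v_n:=u_n-u$ are bounded in $L^p$ and tend to $0$ in $L^p(B)$ for every ball $B$.

Given $k\in\N$, there is $\rho>0$ such that, for $|z|\ge\rho$, the ball $B_1(z)$ has $k$ pairwise disjoint
images under rotations about the origin. Therefore
\[
\sup_{z\in\R^3}\int_{B_1(z)}|v_n|^pdx\le\int_{B_{\rho+1}(0)}|v_n|^pdx+\frac1k\|v_n\|_{L^p}^p.
\]
Letting $n\to\infty$ and then $k\to\infty$, we see that the left side tends to $0$. Corollary~\ref{refined}
with $R=1$ gives $v_n\to0$ in $L^p$. Thus $u\in\Ss$, and $\|u\|_{s,A}^2\le\M_{A,r}$ by weak lower
semicontinuity.
\end{proof}

\subsection{General case}
By density there is a sequence $\{u_n\}\subset\Ss\cap C_c^\infty$ with $\|u_n\|_{s,A}^2\to\M_A$. For each
$R>0$, let $z_n^R$ and $w_n^R$ be the point and the function that Lemma~\ref{key} associates with $u_n$.
Since $\M_A>0$ and $\|u_n\|_{L^p(B_R(z_n^R))}\le1$, inequality \eqref{keyineq} yields
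\begin{align}
\liminf_n\|u_n\|_{L^p(B_R(z_n^R))}^{p-2}&\ge1/\lambda_R,\label{mass}\\
\limsup_n\|w_n^R\|_{s,A}^2&\le\lambda_R\,\M_A.\label{energy}
\end{align}
It only remains to keep the centers from escaping.

\begin{lemma}[Bounded centers]\label{centers}
Let $\{u_n\}\subset\Ss$ be minimizing for $\M_A$. Suppose that, for every large $R$, \eqref{mass} holds with a
bounded sequence $\{z_n^R\}_{n\in\N}$. Then $\M_A$ is attained.
\end{lemma}

\begin{proof}
Along a subsequence, $u_n\rightharpoonup u$ in $H^s_A$. For each large $R$, the balls $B_R(z_n^R)$ all lie in one
ball $B$. By Lemma~\ref{emb} and \eqref{mass},
\[
\|u\|_{L^p}^{p-2}\ge\|u\|_{L^p(B)}^{p-2}=\lim_n\|u_n\|_{L^p(B)}^{p-2}\ge1/\lambda_R.
\]
Letting $R\to\infty$ gives $\|u\|_{L^p}\ge1$. Since $\M_A\|u\|_{L^p}^2\le\|u\|_{s,A}^2\le\M_A$, the function $u$
belongs to $\Ss$ and is a minimizer.
\end{proof}

\subsubsection{Constant magnetic field}
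In this case the centers can be moved back by a symmetry of the problem.

\begin{proof}[Proof of Theorem~\ref{main}\,(\ref{lin})]
Fix $R_0$ with $\lambda_{R_0}^{p/(p-2)}<2$ and put $\xi_n:=z_n^{R_0}$. Let $R\ge R_0$. By \eqref{mass}, for $n$
large each of the balls $B_R(z_n^R)$ and $B_{R_0}(\xi_n)$ carries more than half of $\int|u_n|^pdx=1$. So they
intersect, and $|z_n^R-\xi_n|<R+R_0$.

Since $A$ is linear, $A(\cdot+\xi_n)-A(\xi_n)=A$. By Lemma~\ref{gauge}, the functions
$e^{-\iu A(\xi_n)\cdot x}u_n(x+\xi_n)$ again form a minimizing sequence for $\M_A$. They satisfy \eqref{mass}
with the bounded centers $z_n^R-\xi_n$, and Lemma~\ref{centers} applies.
\end{proof}

\subsubsection{Variable magnetic field}
In this case escaping centers would give test functions that are too good for a problem at infinity.

\begin{proof}[Proof of Theorem~\ref{main}\,(\ref{var})]
For every large $R$ we have
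\begin{equation}\label{gap}
\lambda_R\,\M_A<\inf_{\Xi\in\mathscr X}\M_{A_\Xi}.
\end{equation}
By Lemma~\ref{centers}, it suffices to show that $\{z_n^R\}_{n\in\N}$ is bounded for each such $R$. Suppose that
$\Xi:=\{z_n^R\}_{n\in\N}$ is unbounded. By assumption $\mathscr A$, along a subsequence the potentials
$A_n=A(\cdot+z_n^R)+H_n$ satisfy \eqref{limA}. The functions
\[
v_n(x):=e^{\iu H_n\cdot x}\,w_n^R(x+z_n^R)
\]
belong to $C_c^\infty(B_R(0))$ and have unit $L^p$ norm, so they are admissible for $\M_{A_\Xi}$. Moreover
$\|v_n\|_{s,A_n}=\|w_n^R\|_{s,A}$ by Lemma~\ref{gauge}. Thus \eqref{compare} and H\"older's inequality give
\[
\M_{A_\Xi}^{1/2}\le\|v_n\|_{s,A_\Xi}\le\|w_n^R\|_{s,A}+\|V_{A_n,A_\Xi}\|_{L^{p/(p-2)}(B_R(0))}^{1/2}.
\]
By \eqref{limA}, \eqref{dom} and dominated convergence, the functions $V_{A_n,A_\Xi}$ are uniformly bounded on
$B_R(0)$ and tend to $0$ at each of its points. Hence the last term tends to $0$. Now \eqref{energy} gives
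$\M_{A_\Xi}\le\lambda_R\M_A$, contrary to \eqref{gap}.
\end{proof}

\begin{remark}
In all three cases the norms of the weakly convergent subsequence tend to the norm of its limit, so the
convergence is strong in $H^s_A$. Any minimizing sequence for $\M_A$ differs from one in $\Ss\cap C_c^\infty$ by a
sequence tending to $0$. Therefore every minimizing sequence is relatively compact in cases (\ref{rad}) and
(\ref{var}), and is so up to magnetic translations in case (\ref{lin}). The proofs work in the same way in
$\R^N$, for $N\ge2$ and $2<p<2N/(N-2s)$.
\end{remark}

\end{document}
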